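# Extreme Coherences, the Open Quantum SSEP and Strong Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherences of a noisy free-fermion chain form a large random matrix. For the quantum symmetric simple exclusion process (Q-SSEP), Hruza and Bernard found that its moments at diffusive times are governed by free probability. Moments cannot detect a few exceptional modes, although such modes would decide operator norms and the ends of the entanglement spectrum. Here we prove that there are no such modes. On the ring and in the bulk of the open chain, the spectrum of every Hermitian polynomial in the coherence matrix and continuous test functions converges almost surely to the support of its limiting distribution. The convergence to the free limit is therefore strong, even though the noise couples only nearest neighbours. As an application we find the exact worst-case spreading of a wave function on the ring, with a transition at rescaled time $1/(2\pi^2)$.

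## I. Introduction

A macroscopic description of a many-body system says what most of its degrees of freedom do. For classical diffusive systems, macroscopic fluctuation theory (MFT) gives such a description of densities and currents [1]. A quantum extension must also describe the coherences $G_{ij}=\mathrm{Tr}(\rho c_i^\dagger c_j)$. For Gaussian states, the eigenvalues of the blocks of $G$ determine the entanglement spectrum.

The standard model for this programme is Q-SSEP [2,3]. Biane recognised its steady-state loop correlations as free cumulants [4]. Hruza and Bernard extended this structure to all diffusive times and derived a closed hierarchy for the connected loops [5]. Later work obtained eigenvalue densities of blocks of $G$ [6], a continuum free process with the same moments [7], and the self-averaging of transient eigenvalue distributions within MFT [8]. The mathematical status of the subject is reviewed in [9].

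These results concern normalised traces, which are unchanged if $o(L)$ of the $L$ eigenvalues are moved. They do not say whether a gap in the limiting entanglement spectrum is a gap of the actual chain. Nor do they say whether a state chosen with knowledge of the noise can spread much faster than a typical state.

Questions of this kind require *strong convergence*, that is, convergence of operator norms. It is known for Gaussian matrices [10], Haar unitaries [11], Brownian motion on the full unitary group [12], and band matrices whose width exceeds a power of $\log L$ [13,14]. These theorems do not cover Q-SSEP. Its generator has only two random entries per row, and freeness appears only after a time of order $L^2$.

In this paper we prove strong convergence for Q-SSEP at every fixed diffusive time. To our knowledge this is the first such result for the model. We borrow three ideas: following a resolvent along characteristics (see e.g. [15]), reading subordination as a conditional expectation [16], and Pisier's linearisation [17], which was used for random matrices in [18]. The new ingredients are a stability estimate for nearest-neighbour noise and a continuation of the characteristics up to the spectral edge.

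Section II explains the mechanism, and Section III recalls the notion of strong convergence. Section IV states the results and derives them from two lemmas. The lemmas are proved in the appendices.

## II. General picture

This section is heuristic, and nothing later depends on it.

An eigenvalue outside the limiting spectrum would make a resolvent large. In the frame that rotates with the noise, the bulk evolution of $G$ stops and the test function moves instead. For a smooth test function this motion is slow, because a commutator with the hopping produces a gradient.

We can cancel the drift of the resolvent by letting the test function evolve backwards in time. The cancellation requires the diagonal of the resolvent to follow a deterministic profile, which local mixing enforces. The resolvent is then almost a martingale, and outside the limiting spectrum its noise is too weak to make it large.

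## III. Introduction to strong convergence

A family of matrices converges in distribution if the normalised trace of every polynomial in it converges. It converges strongly if, in addition, the norm of every polynomial converges to its norm in the limiting tracial $C^*$-algebra.

Norms of arbitrary polynomials can be reduced to norms of linear expressions with matrix coefficients. We use the following form of this reduction.

**Pisier's lemma [17].** *Let $\mathfrak A,\mathfrak B$ be unital $C^*$-algebras. Let $E\subset\mathfrak A$ be spanned by $1$ and a family of unitaries that generates $\mathfrak A$. A unital completely contractive map $E\to\mathfrak B$ that sends these unitaries to unitaries extends to a $*$-homomorphism on $\mathfrak A$.*

Here "completely contractive" means contractive on $k\times k$ matrices over $E$ for every $k$.

## IV. The open quantum SSEP

### A. Summary of results

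We treat the open chain, with $h=1/(L+1)$, and the ring, with $h=1/L$. Site $j$ lies at $x_j=jh$, and time is measured in units of $h^{-2}$. A function $f$ is identified with the diagonal matrix with entries $f(x_j)$. In the open chain, the injection and extraction rates at each end add up to one. This leaves the reservoir densities arbitrary.

Let $\mathcal C$ be the continuous functions on $[0,1]$, or on the circle. Let $\mathcal C_0$ be those that vanish at the reservoirs, so that $\mathcal C_0=\mathcal C$ on the ring. Write $\Phi_t(b)$ for the coherence matrix at time $t$ with initial profile $b$ and reservoir densities $b(0),b(1)$. It is linear in $b$, so $b$ may be complex or matrix-valued.

Fix $T>0$. An *admissible polynomial* is a linear combination of words
$$a_0\,\Phi_T(b_1)\,a_1\cdots\Phi_T(b_n)\,a_n,\qquad a_i\in\mathcal C_0,\quad b_i\in\mathcal C,$$
all built from the same noise. On the ring this includes every polynomial in $G_T$ and continuous functions.

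**Theorem 1.** *Realise the models for different $L$ on one probability space in any way. Almost surely, the following holds for every Hermitian admissible polynomial $X$. Its empirical eigenvalue distribution converges to a deterministic measure $\mu_X$, and*
$$\operatorname{spec}X\longrightarrow\operatorname{supp}\mu_X$$
*in Hausdorff distance.*

The first assertion is the convergence of moments studied in [5,7]. We prove it along the way because we need it with error bounds. The second assertion is the new result. Applied to $X^\dagger X$, it gives the limit of $\|X\|$ for every admissible $X$.

**Corollary 2.** *Start the open chain from a continuous profile that fits the reservoirs, or from the domain wall $1_{[0,c]}$ with reservoir densities $1,0$. Let $G_I$ be the block of $G_T$ on $I=[y_1,y_2]\subset(0,1)$. For Lebesgue-almost every $(y_1,y_2)$, respectively $(c,y_1,y_2)$, the extreme eigenvalues of $G_I$ converge almost surely to the ends of its limiting spectrum.*

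**Corollary 3.** *On the ring, let $U_T$ be the one-particle propagator, $\chi(x)=e^{2\pi ix}$ and $\gamma=8\pi^2T$. Almost surely the spectrum of $V=\chi^\dagger U_T\chi U_T^\dagger$ converges to the arc $\{e^{i\varphi}:|\varphi|\le\vartheta\}$, where*
$$\vartheta=\tfrac12\sqrt{\gamma(4-\gamma)}+\arccos(1-\gamma/2)\quad\text{for }\gamma<4,$$
*and $\vartheta=\pi$ otherwise. In particular, $\|[U_T,\chi]\|\to2\sin(\vartheta/2)$.*

The gap at $-1$ thus closes at $T=1/(2\pi^2)$. For small $T$ the limiting norm behaves as $4\pi\sqrt{2T}$, which is twice the root-mean-square value. Measured in this way, no state spreads more than twice as far as a typical one.

### B. Introduction to the model

Let $w_j$ be independent complex Brownian motions, one per edge, with $dw_j\,d\bar w_j=dt$. With matrix units $E_{ij}$, put
$$d\theta=h^{-1}\sum_j\big(E_{j+1,j}\,dw_j+E_{j,j+1}\,d\bar w_j\big).$$
The coherence matrix obeys [3,5]
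$$dG=i[d\theta,G]-\tfrac12[d\theta,[d\theta,G]]+h^{-2}\big(n-\tfrac12\{P,G\}\big)dt,\tag{1}$$
where $P=E_{11}+E_{LL}$ and $n=n_aE_{11}+n_bE_{LL}$. On the ring, all reservoir terms and blocks are omitted throughout.

Let $K_{t,u}$ solve $dK=(i\,d\theta-h^{-2}dt)K$ with $K_{u,u}=1$. Variation of constants gives
$$\Phi_t(b)=K_{t,0}\,b\,K_{t,0}^\dagger+b(0)\Gamma_a+b(1)\Gamma_b,\qquad \Gamma_a=h^{-2}\!\int_0^tK_{t,u}E_{11}K_{t,u}^\dagger\,du.$$
The matrix $\Gamma_b$ is defined likewise with $E_{LL}$. Since $\Phi_t(1)=1$, we have $KK^\dagger+\Gamma_a+\Gamma_b=1$.

We dilate this map by setting
$$\pi(b)=b\oplus b(0)\oplus b(1)\oplus b,\qquad W_t=\big(K_{t,0},\Gamma_a^{1/2},\Gamma_b^{1/2},0\big),\qquad\rho_t(a)=W_t^\dagger aW_t,$$
where each block acts on $\mathbb C^L$. Then $W_tW_t^\dagger=1$ and $W_t\pi(b)W_t^\dagger=\Phi_t(b)$. Both $\pi$ and $\rho_t$ are $*$-homomorphisms. The last block of $\pi$ is decoupled from the dynamics, and its role appears in Section IV D.

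The linear expressions to be controlled are
$$H=\pi(B)+\rho_T(A),$$
with $k\times k$ matrix functions $A,B$. We call the data *smooth* if they are $C^\infty$ and, near each reservoir, $A$ vanishes and $B$ is constant. Smooth data are dense in $M_k(\mathcal C_0)\times M_k(\mathcal C)$.

We write $Z\prec\zeta$ if, for all $\varepsilon,D>0$, we have $\mathbb P(|Z|>L^\varepsilon\zeta)\le L^{-D}$ for large $L$, uniformly in any suppressed indices, times and spectral parameters. Constants $c,C$ do not depend on $L$. Primes denote $x$-derivatives.

### C. Characteristics

For smooth data consider the system
$$\partial_tF=F''+2F'mF',\qquad-\partial_tY=Y''+2Y'mY',\qquad m=(z-F-Y)^{-1}.\tag{2}$$
We impose $F_0=B$ and $Y_T=A$, and $F=B$, $Y=0$ at the reservoirs. Differentiating $m$ gives
$$\partial_tm=m''-2(mY'm)'.\tag{3}$$
A *characteristic* is a pair $(Y,m)$ that solves (3) and the second equation of (2), with the conditions on $Y$ above. We also require $m_0=(z-B-Y_0)^{-1}$, and $m=(z-B)^{-1}$ at the reservoirs.

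For scalar data these are MFT saddle-point equations, in the form that appears in [8]. They also resum the hierarchy of [5]. Put $\mathsf F=(z-F)^{-1}$ and $\sigma=Y+YmY$. Then
$$\partial_t\mathsf F=\mathsf F''+2\mathsf F'\sigma\mathsf F',\qquad-\partial_t\sigma=\sigma''-2(\sigma\mathsf F'\sigma)'.$$
Formally, the hierarchy gives the same equation for $\sum_n\int g_t(x,x_1,\dots,x_n)\prod_i\sigma(x_i)\,dx_i$, where $g_t$ are the connected loops. We do not use this remark.

**Large $z$.** For $|z|\ge z_0$ large, (2) has a solution. Indeed $m=O(1/|z|)$, and the heat semigroup maps $C^0$ to $C^1$ with norm $O(t^{-1/2})$. Duhamel's formula is therefore a contraction in $C([0,T];C^1)$ near the heat flows of the data. The fixed point is holomorphic in $z$.

Smooth data satisfy the corner compatibility conditions of all orders. Iterating the Schauder estimates [19] then bounds every derivative of the solution, uniformly in $|z|\ge z_0$.

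**The resolvent.** Along a characteristic, define
$$R_t=W_t\big(z-\pi(B)-\rho_t(Y_t)\big)^{-1}W_t^\dagger=G_t(1-Y_tG_t)^{-1},\qquad G_t=\Phi_t\big((z-B)^{-1}\big).\tag{4}$$
Thus $R_0=m_0$ and $R_T=W_T(z-H)^{-1}W_T^\dagger$.

**Lemma 4 (stability).** *Let $\kappa=1/30$. Let $(Y,m)$ be a characteristic whose derivatives up to order three are bounded uniformly in $L$. Assume one of the following.*

*(a) The parameter $z$ lies in a fixed compact subset of $\{|z|\ge z_0\}$, and $(Y,m)$ is the solution just constructed.*

*(b) The data are Hermitian and $z=\lambda+i\eta$, with $\eta=L^{-\kappa}$ and $B+c\le\lambda\le C$. Moreover $\operatorname{Im}Y\le0$ and $\|\operatorname{Im}m\|\le C\eta$.*

*Then*
$$\sup_{t\le T}\max_j\|(R_t)_{jj}-m_t(x_j)\|\prec L^{-1/20}\qquad\text{and}\qquad\|R_T\|\prec1.$$

**Moments.** Case (a) and Cauchy's formula show that the normalised trace of each $k\times k$ component of $W_TH^pW_T^\dagger$ converges almost surely to a constant. Choose
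$$A=\sum_ia_i\otimes E_{2i-1,2i},\qquad B=\sum_ib_i\otimes E_{2i,2i+1}.$$
The $(1,2p+1)$ component of $W_TH^{2p}W_T^\dagger$ is then $a_1\Phi_T(b_1)\cdots a_p\Phi_T(b_p)$. By density, the normalised traces of all such words converge for continuous functions, on a single event of probability one.

By cyclicity, the same holds for all words in $\pi(b)$ and $\rho_T(a)$. Words without $\rho_T$ are Riemann sums. This proves the first assertion of Theorem 1.

For Hermitian data, $H$ therefore has a limiting eigenvalue distribution. Let $\Sigma$ be its support and let $\lambda_*=\max\Sigma$. Because of the decoupled block, $\Sigma$ contains $\operatorname{spec}B(x)$ for every $x$.

**Lemma 5 (continuation).** *For smooth Hermitian data, the characteristic extends holomorphically to $\operatorname{Re}z>\lambda_*$. On compact subsets all its derivatives are bounded, and $\|\operatorname{Im}m\|\le C|\operatorname{Im}z|$. If $\operatorname{Im}z>0$, then $\operatorname{Im}Y\le0$.*

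### D. Absence of outliers

**Proposition 6.** *For smooth Hermitian data and all $\varepsilon,D>0$, we have $\mathbb P(\lambda_{\max}(H)\ge\lambda_*+\varepsilon)\le L^{-D}$ for large $L$.*

*Proof.* Take a grid of spacing $\eta=L^{-\kappa}$ in $[\lambda_*+\varepsilon,\|A\|+\|B\|+1]$. Lemmas 5 and 4(b), with a union bound, give $\|R_T\|\prec1$ simultaneously for all $z=\lambda+i\eta$ with $\lambda$ in the grid.

Suppose that $Hv=\lambda_1v$ with $\|v\|=1$ and $\lambda_1\ge\lambda_*+\varepsilon$. Then
$$(\lambda_1-\pi(B))v=W_T^\dagger AW_Tv.$$
Since $\pi(B)\le\lambda_*$, it follows that $\|A\|\,\|W_Tv\|\ge\varepsilon$. This is where the decoupled block is needed: it prevents an outlier from hiding in the reservoirs.

At a grid point within $\eta$ of $\lambda_1$,
$$\|R_T\|\ge\|\operatorname{Im}R_T\|\ge\frac{\|W_Tv\|^2}{2\eta}\ge cL^\kappa.$$
This event has probability at most $L^{-D}$. ∎

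### E. From edges to polynomials

*Proof of Theorem 1.* By Borel–Cantelli, we may fix a realisation in which the moments converge and $\limsup\lambda_{\max}(\pm H)$ is at most the upper limiting edge of $\pm H$. We require this for a countable dense set of smooth Hermitian data, for each $k$.

Consider bounded sequences of matrices indexed by $L$, modulo those that tend to zero, with norm $\limsup_L\|\cdot\|$. Let $\mathfrak A$ be the $C^*$-algebra generated there by $\pi(\mathcal C)$ and $\rho_T(\mathcal C_0)$. The limit of the normalised trace is a trace $\tau$ on $\mathfrak A$. Let $q:\mathfrak A\to\mathfrak A_\tau$ be its GNS representation.

The trace is faithful on $\mathfrak A_\tau$. Hence the spectrum of $q(H)$ is the support of the limiting distribution of $H$, and $\|H\|=\|q(H)\|$ for the chosen data. By density this holds for all Hermitian matrices over
$$E=\pi(\mathcal C)+\rho_T(\mathcal C_0).$$
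It extends to all matrices $M$ over $E$ by considering $\left(\begin{smallmatrix}0&M\\M^\dagger&0\end{smallmatrix}\right)$.

The space $E$ is the sum of the unital $C^*$-algebras $\pi(\mathcal C)$ and $\mathbb C1+\rho_T(\mathcal C_0)$, so it is spanned by their unitaries. By Pisier's lemma, $q^{-1}:q(E)\to\mathfrak A$ extends to a $*$-homomorphism on $\mathfrak A_\tau$. This extension is a left inverse of $q$, so $q$ is isometric.

If $X$ is admissible, then $W_T^\dagger XW_T$ is a polynomial in the generators of $\mathfrak A$. Its eigenvalues are those of $X$, together with zeros. Therefore $\|f(X)\|\to0$ for every continuous $f$ that vanishes on $\operatorname{supp}\mu_X\cup\{0\}$.

It remains to deal with the point $0$. On the ring, add a large constant to $X$. In the open chain, $0$ already lies in $\operatorname{supp}\mu_X$. Indeed, for each $\delta>0$ there is an $\varepsilon>0$ such that $\|X1_{[0,\varepsilon]}\|\le\delta$ for all $L$. So $X$ has at least $\lfloor\varepsilon L\rfloor$ eigenvalues in $[-\delta,\delta]$.

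Finally, weak convergence shows that every point of $\operatorname{supp}\mu_X$ is approached by eigenvalues. ∎

### F. Sharp windows

*Proof of Corollary 2.* Changing $a$ or $b$ on intervals of total length $\varepsilon$ changes $a\Phi_T(b)a$ by a matrix of rank $O(\varepsilon L)$. Hence $G_I$ has a limiting distribution.

Let $\lambda_+(r)$ be its upper edge for the parameters $(c+r,y_1-r,y_2+r)$. For a continuous profile, omit $c$. The eigenvalues, listed in decreasing order, increase with the window and with the profile. Thus $\lambda_+$ is nondecreasing.

For $r_1>r$, choose continuous $a,b$ lying between the indicator functions for $r$ and for $r_1$. Theorem 1 for $a\Phi_T(b)a$ and weak convergence give
$$\lambda_+(r)\le\liminf\lambda_{\max}(G_I)\le\limsup\lambda_{\max}(G_I)\le\lambda_+(r_1).$$
This proves convergence at every continuity point of $\lambda_+$, hence for all but countably many $r$. Fubini's theorem gives the claim for the largest eigenvalue. For the smallest, apply the same argument to $1-G$. ∎

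### G. An explicit solution on the ring

*Proof of Corollary 3.* Take $k=2$, $A=\bar\chi E_{12}$ and $B=\chi E_{21}$. The $(1,1)$ component of $R_T$ is $z(z^2-V)^{-1}$.

The ansatz $Y=y(t)\bar\chi E_{12}$, $F=f(t)\chi E_{21}$ reduces (2) to
$$\frac{\dot f}{f}=-\frac{\dot y}{y}=-4\pi^2\,\frac{1+\omega}{1-\omega},\qquad\omega=\frac{fy}{z^2},\qquad f(0)=y(T)=1.$$
Thus $\omega$ is constant in time, and $m_{11}=1/(z(1-\omega))$. Lemma 4(a) gives
$$\sum_{p\ge1}z^{-2p}\lim_L\tfrac1L\operatorname{Tr}V^p=\frac{\omega}{1-\omega},\qquad z^{-2}=\omega\exp\Big(\frac\gamma2\,\frac{1+\omega}{1-\omega}\Big).$$
These relations characterise the law of free unitary Brownian motion at time $\gamma$, whose support is the stated arc [20].

Theorem 1, applied to $(V-\zeta)^\dagger(V-\zeta)$ for $|\zeta|=1$, excludes eigenvalues away from this arc. Finally, $\|[U_T,\chi]\|=\|V-1\|$. ∎

## V. Conclusion

The free limit of Q-SSEP determines the whole limiting spectrum of admissible polynomials, including their extreme eigenvalues and the absence of eigenvalues in gaps. The proof uses the forward–backward system (2) and does not need its explicit solution.

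The result has limits. We fixed the diffusive time and the total boundary rates. In the open chain the initial profile fits the reservoirs and the test functions vanish there, so boundary layers are not covered. For discontinuous windows and profiles we obtained only the two extreme eigenvalues, and only for almost every position of the jumps. Fluctuations at the edge remain to be studied.

## Appendix A: Stochastic equations for the resolvent

Here $G$ and $R$ are as in (4), so $n_a=(z-B(0))^{-1}$ and $n_b=(z-B(1))^{-1}$. Put $r_j=R_{jj}$ and $D_jf=(f_{j+1}-f_j)/h$. Let $\Delta_hf_j=(D_jf-D_{j-1}f)/h$, with the boundary values
$$r_0=n_a,\qquad r_{L+1}=n_b,\qquad Y_0=Y_{L+1}=0.$$
Subscripts in this appendix denote sites.

Let $dU=(i\,d\theta-\frac12d\theta^2)U$ be the unitary bulk propagator. Itô's formula gives
$$d(U^\dagger GU)=h^{-2}U^\dagger\big(n-\tfrac12\{P,G\}\big)U\,dt,$$
$$d(U^\dagger YU)=U^\dagger\big[d\xi+(\partial_tY+\Delta_hY+h^{-2}PY)\,dt\big]U,$$
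where
$$d\xi=i\sum_jD_jY\,\big(E_{j+1,j}\,dw_j-E_{j,j+1}\,d\bar w_j\big).$$

To the order needed, the variation of $R=G(1-YG)^{-1}$ is
$$R\,\delta Y R+R\,\delta YR\,\delta YR+(1+RY)\,\delta G\,(1+YR).$$
Using $(1+RY)G=G(1+YR)=R$, we obtain
$$d(U^\dagger RU)=U^\dagger\big[R\,d\xi\,R+(R\mathcal ER+\mathcal B)\,dt\big]U.\tag{A1}$$
The matrix $\mathcal E$ is block diagonal, and
$$\mathcal E_j=\partial_tY_j+\Delta_hY_j+(D_jY)r_{j+1}(D_jY)+(D_{j-1}Y)r_{j-1}(D_{j-1}Y),$$
$$\mathcal B=h^{-2}\big(n-\tfrac12\{P,R\}+RYn+nYR\big).$$

Conjugating back by $U$ adds the bulk terms of (1), applied to $R$, and the Itô term $i[d\theta,R\,d\xi\,R]$. On the diagonal, the result is
$$dr_j=\big[\Delta_hr_j-h^{-1}(J_j-J_{j-1})+(R\mathcal ER)_{jj}\big]dt+dM_j.\tag{A2}$$
Here
$$J_j=r_j(D_jY)r_{j+1}+r_{j+1}(D_jY)r_j,$$
$$dM_j=ih^{-1}(dI_{j-1}-dI_j)+(R\,d\xi\,R)_{jj},\qquad dI_j=R_{j,j+1}\,dw_j-R_{j+1,j}\,d\bar w_j,$$
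with $dI_0=dI_L=0$ in the open chain. The term $\mathcal B$ supplies the contributions of the two reservoir edges to (A2).

We also need $S=Y+YRY=Y(1-GY)^{-1}$. Its variation is
$$(1+YR)(\delta Y+\delta YR\,\delta Y)(1+RY)+S\,\delta G\,S.$$
For $K=K_{t,u}$ with $u$ fixed, $d(U^\dagger K)=-\frac12h^{-2}U^\dagger PK\,dt$. The boundary terms combine as
$$-\tfrac12\{P,S\}+S\big(n-\tfrac12\{P,G\}\big)S=(1+YR)(YnY-PY)(1+RY).$$
Therefore
$$d(K^\dagger SK)=K^\dagger(1+YR)(d\xi+\mathcal E\,dt)(1+RY)K.\tag{A3}$$

## Appendix B: Proofs

### 1. Local mixing

Let $s=L^{1/2}$. In this subsection $K,\Gamma_a,\Gamma_b$ refer to a time interval of length at most $h^2s$. Put $W=(K,\Gamma_a^{1/2},\Gamma_b^{1/2})$ and $\hat f=f\oplus f(0)\oplus f(1)$.

**Lemma 7.** *(i) For Lipschitz $f$, we have $\|fW-W\hat f\|\prec L^{-1/4}$. If $f$ vanishes at the reservoirs, then also $\|W^\dagger fW-\hat f\|\prec L^{-1/4}$.*

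*(ii) Let the interval have length exactly $h^2s$. For deterministic $M,n_a,n_b$ of norm at most one, and $i\ne j$,*
$$\big\|(KMK^\dagger+n_a\Gamma_a+n_b\Gamma_b)_{ij}\big\|\prec L^{-1/8}.$$

*Proof of (i).* The quantity $\mathbb E|K_{ij}|^2$ is the transition probability of a simple random walk, absorbed at the reservoirs and run for time at most $s$. The means of $(\Gamma_a)_{jj}$, $(\Gamma_b)_{jj}$ and $(1-K^\dagger K)_{jj}$ are its absorption probabilities. By Markov's inequality, all these entries are $\prec L^{-D}$, for every $D$, beyond distance $L^\varepsilon\sqrt s$.

The rows of $K$ have norm at most one. In Hilbert–Schmidt norm we thus have
$$\|[f,K]\|_2^2\prec Lh^2s,\qquad\|(f-f(0))\Gamma_a^{1/2}\|_2^2\prec h^2s^{3/2},$$
and likewise for $\Gamma_b$. This proves the first claim. For the second, write
$$W^\dagger fW-\hat f=W^\dagger(fW-W\hat f)-(1-W^\dagger W)\hat f.$$
The squared Hilbert–Schmidt norm of the last term is $\operatorname{Tr}f^\dagger(1-K^\dagger K)f\prec h^2s^{3/2}$.

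*Proof of (ii).* Treating components separately, we may take $k=1$. Let $\psi$ be a unit vector supported on $\{i,j\}$. If the interval ends at $t$, put $v(\sigma)=K_{t,t-h^2\sigma}^\dagger\psi$ for $0\le\sigma\le s$. The quantity to estimate is
$$\langle v(s),Mv(s)\rangle+n_a\int_0^s e_1\,d\sigma+n_b\int_0^s e_L\,d\sigma,\qquad e_l=|v_l|^2.\tag{B1}$$

After time reversal of the noise, $v$ solves the one-particle equation. The vector $e$ is the Brownian energy process, with generator
$$\sum_{\text{edges}}\big[e_le_{l+1}(\partial_l-\partial_{l+1})^2-(e_l-e_{l+1})(\partial_l-\partial_{l+1})\big]-e_1\partial_1-e_L\partial_L.$$
On the polynomials $\prod_le_l^{\nu_l}/\nu_l!$ of degree $p$, this acts as the $p$-particle inclusion process [21]. A particle moves from $l$ to a neighbour $l'$ at rate $\nu_l(1+\nu_{l'})$, and particles are killed at the ends.

This chain is symmetric, and every allowed move has rate at least one. View its configurations as unordered points of the $p$-fold product lattice. Its Dirichlet form $\mathcal D$ then inherits the lattice Nash inequality
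$$\|f\|_2^{2+4/p}\le C_p\big(\mathcal D(f)+L^{-2}\|f\|_2^2\big)\|f\|_1^{4/p}.$$
By [22], its transition probabilities are at most $C_p(1+\sigma)^{-p/2}$ for $\sigma\le L^2$. The polynomials sum to $1/p!$ at $\sigma=0$, so
$$\mathbb E\,e_l(\sigma)^p\le C_p(1+\sigma)^{-p/2}\quad\text{for every }p.\tag{B2}$$

Consider first the off-diagonal part of $M$ in (B1). By local $U(1)$ invariance, the law of $v(s)$ is unchanged when its entries outside $\{i,j\}$ are multiplied by independent uniform phases. Terms containing $v_i$ or $v_j$ contribute at most $C\max_l|v_l|$. Conditionally on $v$, the other terms form a second-order chaos in the phases, with variance at most
$$\sum_{l,l'}|M_{ll'}|^2e_le_{l'}\le\max_le_l.$$
Khintchine's inequality for this chaos and (B2) show that the off-diagonal part is $\prec s^{-1/4}$.

For the remaining part, let $f^\sigma$ solve the lattice heat equation with initial values $M_{ll}$ and boundary values $n_a,n_b$. The method of images gives $|f^\sigma_{l+1}-f^\sigma_l|\le C(1+\sigma)^{-1/2}$. The process
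$$\sum_lf_l^{s-\sigma}e_l(\sigma)+n_a\int_0^\sigma e_1+n_b\int_0^\sigma e_L$$
is a martingale. Its quadratic variation is at most
$$C\int_0^s(1+s-\sigma)^{-1}\max_le_l(\sigma)\,d\sigma\prec s^{-1/2}.$$
By the Burkholder–Davis–Gundy (BDG) inequality, (B1) equals $\sum_lf_l^s|\psi_l|^2$ up to an error $\prec s^{-1/4}=L^{-1/8}$. This main term does not depend on the relative phase of $\psi_i$ and $\psi_j$. It therefore cancels under polarisation, which proves (ii). ∎

### 2. Stability along characteristics

*Proof of Lemma 4.* Define
$$d_t=\max_j\|r_j-m_t(x_j)\|,\qquad Q_t=\max_j\big(\|(R^\dagger R)_{jj}\|+\|(RR^\dagger)_{jj}\|\big).$$

**A priori bounds.** In case (a), $R$ is bounded. In case (b), the operator inverted in (4) has imaginary part at least $\eta$. The resolvent identity gives $R^\dagger R\le-\eta^{-1}\operatorname{Im}R$, and the same bound for $RR^\dagger$. In both cases,
$$\|R_t\|\le CL^\kappa,\qquad Q_t\le C(1+L^\kappa d_t).\tag{B3}$$
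Taylor expansion in (2) also gives
$$\|\mathcal E_t\|\le C(h+d_t).\tag{B4}$$

**Off-diagonal entries.** Let $u=\max(t-h^2s,0)$, and let $W$ refer to $[u,t]$. Put
$$\hat R=R_u\oplus n_a\oplus n_b,\qquad\Xi=W^\dagger Y_tW-\hat Y_u.$$
Since $G_t=W(G_u\oplus n_a\oplus n_b)W^\dagger$, we have
$$R_t=W\hat R(1-\Xi\hat R)^{-1}W^\dagger.$$
Lemma 7(i) gives $\|\Xi\|\prec L^{-1/4}$. Hence $\|R_t-W\hat RW^\dagger\|\prec L^{2\kappa-1/4}$.

If $u>0$, apply Lemma 7(ii) conditionally on the noise before $u$. If $u=0$, apply Lemma 7(i) to the Lipschitz function $R_0=m_0$. In either case,
$$\Lambda_t:=\max_{i\ne j}\|(R_t)_{ij}\|\prec L^{\kappa-1/8}.\tag{B5}$$

**Diagonal entries.** Let $\mathsf p_t(j,l)$ be the Dirichlet or periodic heat kernel of $\Delta_h$, and let $D_l$ act on its second argument. The method of images and the energy identity give
$$\sum_l|D_l\mathsf p_t(j,\cdot)|\le Ct^{-1/2},\qquad\int_0^T\sum_l|D_l\mathsf p_t(j,\cdot)|^2\,dt\le\tfrac12.$$

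Consider the noise term
$$N_j(t)=\int_0^t\sum_l\mathsf p_{t-u}(j,l)\,dM_l(u).$$
For its $dI$ part, sum by parts and use the second kernel bound. The BDG inequality and (B5) show that this part is $\prec L^{\kappa-1/8}$.

The quadratic variation rate of $(R\,d\xi\,R)_{ll}$ is at most
$$C\sum_j\big(\|R_{l,j+1}\|^2\|R_{jl}\|^2+\|R_{lj}\|^2\|R_{j+1,l}\|^2\big)\le C\Lambda^2\|R\|^2,$$
because each product contains an off-diagonal factor. Since $\sum_l\mathsf p(j,l)\le1$, we conclude that $\|N_j(t)\|\prec L^{2\kappa-1/8}$.

The process $N$ solves $dN=\Delta_hN\,dt+dM$, whose coefficients are bounded by a power of $L$. A union bound over a polynomially fine time grid therefore makes the estimate simultaneous in $j$ and $t$.

Let $t_*$ be the first time at which $d_t=L^{-\kappa}$. Before $t_*$ we have $Q_t\le C$ by (B3), and hence $\|(R\mathcal ER)_{jj}\|\le C(h+d_t)$. The profile $m$ satisfies the lattice version of (3) up to $O(h)$. Subtract it from (A2), apply Duhamel's formula, and sum the current term by parts. For $t\le t_*\wedge T$ this gives
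$$d_t\le Ch+\sup_{j,\,u\le T}\|N_j(u)\|+C\int_0^t(t-u)^{-1/2}d_u\,du.$$
The singular Gronwall inequality yields
$$\sup_{t\le t_*\wedge T}d_t\prec L^{2\kappa-1/8}\le L^{-1/20}.$$
This is smaller than $L^{-\kappa}$ by a power of $L$. Thus $\mathbb P(t_*\le T)\le L^{-D}$ for every $D$, which proves the first claim.

**The norm.** Fix an integer $p$ and let $\phi=\operatorname{Tr}(R^\dagger R)^p$. It is unitarily invariant, so its drift can be computed from (A1). We bound the three contributions before $t_*$.

First, (B3) and (B4) give $\|\mathcal ER\|\le C$. The term $R\mathcal ER$ therefore contributes at most $Cp\,\phi$.

Second, let $\mathbf R=\left(\begin{smallmatrix}0&R\\R^\dagger&0\end{smallmatrix}\right)$, so that $2\phi=\operatorname{Tr}\mathbf R^{2p}$. Let $\mathbf s_\alpha$ be the corresponding Hermitian forms of the coefficients of the real Brownian motions in $R\,d\xi\,R$. The form of $d\xi$ gives
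$$\sum_\alpha\mathbf s_\alpha^2\le CQ\,\mathbf R^2.$$
For $a+b=2p-2$, the weighted arithmetic–geometric mean inequality in an eigenbasis of $\mathbf R$ gives
$$\operatorname{Tr}(\mathbf R^a\mathbf s\,\mathbf R^b\mathbf s)\le\operatorname{Tr}(\mathbf R^{2p-2}\mathbf s^2).$$
So the Itô correction is at most $Cp^2\phi$.

Third, write the singular value decomposition as $R=\sum_i\varsigma_iu_iv_i^\dagger$. Since $Y=O(h)$ at the boundary sites, $\mathcal B$ contributes at most
$$ph^{-2}\sum_i\big(\|Pu_i\|^2+\|Pv_i\|^2\big)\big(C\varsigma_i^{2p-1}-(1-Ch)\varsigma_i^{2p}\big)\le C_ph^{-2}.$$
Here we used $\sum_i\|Pu_i\|^2=\sum_i\|Pv_i\|^2=2k$.

Initially $\phi\le C_pL$. Gronwall's inequality gives $\mathbb E\,\phi(T\wedge t_*)\le C_pL^2$. Since $\|R\|^{2p}\le\phi$ and $p$ is arbitrary, $\|R_T\|\prec1$. ∎

### 3. Continuation to the edge

*Proof of Lemma 5.* We express the characteristic through spectral measures of $H$.

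**Identification at large $z$.** Fix $t$, and let $K,\Gamma_a,\Gamma_b$ refer to $[t,T]$. Let $\mathcal F_t$ denote the noise up to time $t$. By (A3), (B4) and Lemma 4(a),
$$\mathbb E\,\big\|\mathbb E[K^\dagger S_TK\mid\mathcal F_t]-S_t\big\|\to0.\tag{B6}$$

Introduce the two-step dilation
$$\tilde\pi(b)=\pi(b)\oplus b(0)\oplus b(1),\qquad\tilde W=(KW_t,\Gamma_a^{1/2},\Gamma_b^{1/2}),\qquad\tilde H=\tilde\pi(B)+\tilde W^\dagger A\tilde W.$$
It satisfies $\tilde W\tilde\pi(b)\tilde W^\dagger=\Phi_T(b)$. By cyclicity,
$$\operatorname{Tr}\tilde H^p=\operatorname{Tr}H^p+L\operatorname{Tr}B(0)^p+L\operatorname{Tr}B(1)^p.$$
The limiting distribution of $\tilde H$ thus also has support $\Sigma$.

Let $Z$ have the two block rows $(W_t,0,0)$ and $K^\dagger A\tilde W$. With $\tilde S=K^\dagger S_TK$, the resolvent identity gives
$$Z(z-\tilde H)^{-1}Z^\dagger=\begin{pmatrix}G_t+G_t\tilde SG_t&G_t\tilde S\\ \tilde SG_t&\tilde S-K^\dagger AK\end{pmatrix}.$$
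We have the identities $G+GSG=R$, $SG=YR$ and $GS=RY$. Moreover $\mathbb E[K^\dagger AK]$ is the lattice heat flow of $A$. It converges to a Hermitian function $Y^0$ that does not depend on $z$.

By (B6) and Lemma 4(a), the mean $(j,j)$ entry therefore converges, as $x_j\to x$, to
$$\mathcal M(z)=\begin{pmatrix}m&mY\\Ym&Y+YmY-Y^0\end{pmatrix}=\int\frac{d\nu_{x,t}(\lambda)}{z-\lambda}.\tag{B7}$$
Here $\nu_{x,t}$ is the weak limit of the mean spectral measures. It is a positive $2k\times2k$ matrix measure, with uniformly bounded mass and support. Its upper left block has total mass $1$. It is weakly continuous in $(x,t)$, because its Stieltjes transform at large $z$ is continuous.

**Support.** Let $f\ge0$ be continuous and vanish on $\Sigma$. Then
$$\int dx\,\operatorname{Tr}\!\int f\,d\nu_{x,t}=\lim_Lh\,\mathbb E\operatorname{Tr}Zf(\tilde H)Z^\dagger\le C\lim_Lh\,\mathbb E\operatorname{Tr}f(\tilde H)=0.$$
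By continuity in $x$, every $\nu_{x,t}$ is supported in $\Sigma$.

The integral in (B7) thus extends $\mathcal M$ to $\operatorname{Re}z>\lambda_*$. On compact subsets, $\operatorname{Re}\mathcal M_{11}\ge c>0$. Hence
$$m=\mathcal M_{11},\qquad Y=\mathcal M_{21}\mathcal M_{11}^{-1}$$
are holomorphic there and locally bounded, uniformly in $(x,t)$. The whole identity (B7) persists by analyticity, and it gives $\|\operatorname{Im}m\|\le C|\operatorname{Im}z|$.

With $u=\left(\begin{smallmatrix}-Y\\1\end{smallmatrix}\right)$, we find $u^\dagger\mathcal Mu=Y-Y^0$. Therefore
$$\operatorname{Im}Y=u^\dagger(\operatorname{Im}\mathcal M)u\le0\qquad\text{when }\operatorname{Im}z>0.$$

**Smoothness.** Let $f=(Y,m)$, viewed as a function of $(x,t)$. Choose linear smoothing operators $\mathsf S_r$, given by a fixed extension operator followed by a mollifier of width $r$ with vanishing higher moments. The dyadic differences $f_r=(\mathsf S_{r/2}-\mathsf S_r)f$ are holomorphic in $z$. For all integers $a,b\ge0$ they satisfy two bounds:

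- $\|f_r\|_{C^a}\le Cr^{-a}$ on compact subsets of the half-plane, because $f$ is bounded there;
- $\|f_r\|_{C^a}\le C_br^b$ on a fixed disc at large $z$, because $f$ is uniformly smooth there.

The two-constants theorem for holomorphic functions interpolates between them. On each compact subset there is an $\alpha>0$, independent of $a,b,r$, such that
$$\|f_r\|_{C^a}\le C\,r^{\alpha b-(1-\alpha)a}.$$
For large $b$ this is summable over dyadic $r$. Thus $f$ is locally bounded and holomorphic with values in every $C^a$. The differential equations and the initial, final and boundary conditions hold at large $z$, so they hold throughout the half-plane. ∎

## References

[1] L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim, Rev. Mod. Phys. 87, 593 (2015).

[2] M. Bauer, D. Bernard and T. Jin, SciPost Phys. 3, 033 (2017).

[3] D. Bernard and T. Jin, Phys. Rev. Lett. 123, 080601 (2019).

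[4] P. Biane, *Combinatorics of the quantum symmetric simple exclusion process, associahedra and free cumulants*, arXiv:2111.12403.

[5] L. Hruza and D. Bernard, Phys. Rev. X 13, 011045 (2023), arXiv:2204.11680.

[6] D. Bernard and L. Hruza, SciPost Phys. 15, 175 (2023).

[7] D. Bernard, *The quantum symmetric simple exclusion process in the continuum and free processes*, arXiv:2602.16544.

[8] E. McCulloch, *Typicality of entanglement growth and transport fluctuations in quantum symmetric exclusion processes*, arXiv:2610.36048.

[9] G. Barraquand and D. Bernard, *Introduction to quantum exclusion processes*, arXiv:2507.01570.

[10] U. Haagerup and S. Thorbjørnsen, Ann. Math. 162, 711 (2005).

[11] B. Collins and C. Male, Ann. Sci. Éc. Norm. Supér. 47, 147 (2014).

[12] B. Collins, A. Dahlqvist and T. Kemp, *The spectral edge of unitary Brownian motion*, arXiv:1502.06186.

[13] A. Bandeira, M. Boedihardjo and R. van Handel, Invent. Math. 234, 419 (2023).

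[14] D. Jekel, Y. Lee, B. Nelson and J. Pi, *Strong convergence to operator-valued semicirculars*, arXiv:2506.19940.

[15] A. Adhikari and B. Landon, *Local law and rigidity for unitary Brownian motion*, arXiv:2202.06714.

[16] P. Biane, Math. Z. 227, 143 (1998).

[17] G. Pisier, J. Operator Theory 35, 317 (1996).

[18] C. Bordenave and B. Collins, Ann. Math. 190, 811 (2019).

[19] O. Ladyzhenskaya, V. Solonnikov and N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS, 1968), Ch. IV.

[20] P. Biane, Fields Inst. Commun. 12, 1 (1997); J. Funct. Anal. 144, 232 (1997).

[21] C. Giardinà, J. Kurchan, F. Redig and K. Vafayi, J. Stat. Phys. 135, 25 (2009).

[22] E. Carlen, S. Kusuoka and D. Stroock, Ann. Inst. H. Poincaré Probab. Stat. 23, 245 (1987).
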